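\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\d{{\rm d}}
\def\im{{\rm i}}
\def\Re{\mathop{\rm Re}}
\def\av#1{\langle#1\rangle}
\def\fH{\mathfrak{H}}
\def\fK{\mathfrak{K}}
\def\fV{\mathfrak{V}}
\def\fD{\mathfrak{D}}
\def\fF{\mathfrak{F}}
\def\fP{\mathfrak{P}}
\def\cL{{\cal L}}
\def\cG{{\cal G}}
\def\sch{Schr\"odinger}

\begin{document}

\title{Linear quantum gravity\\ on the constant mean curvature foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang proposed to quantize general relativity in York time without first solving the Hamiltonian constraint. His scheme leaves the scale factor classical and imposes the constraint in expectation value, which makes the theory nonlinear. It is shown here that the nonlinearity is unnecessary. The Lichnerowicz equation admits a factor ordering in which it has a canonical operator solution, obtained without any expansion in $\hbar$. The resulting volume operator is self-adjoint and generates a linear unitary evolution through the whole expanding phase. The monotonicity and the lower bound of Fischer and Moncrief hold in every state, an equation of Wang's type bounds the expected volume from above, and the classical reduced Hamiltonian is recovered as $\hbar\to0$. These results are proved for finite-dimensional families of inhomogeneous conformal three-geometries of negative Yamabe type, with any number of modes. They also hold, with no truncation, for $2+1$ gravity in every genus greater than one.
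\end{abstract}

\section{Introduction}

A constraint can be solved before quantization or after it, and for gravity each order has its difficulty. Imposing the Hamiltonian constraint on states leads to the Wheeler--DeWitt equation, which has no evident unitary time evolution. Solving it first leads to a \sch{} equation, but with a Hamiltonian for which no formula is known.

The second difficulty is clearest on the constant mean curvature (CMC) foliation. York identified the dynamical variables as a conformal metric and a transverse traceless momentum, with the mean curvature serving as time \cite{York72,York73}. The Hamiltonian is the spatial volume, which is found by solving the Lichnerowicz equation for the conformal factor \cite{OY,Isenberg}. Moncrief carried out this reduction in $2+1$ dimensions \cite{Moncrief}. Fischer and Moncrief did so in $3+1$ dimensions, and showed that a rescaled volume decreases during expansion and is bounded below by a topological invariant \cite{FM97,FM02}. The volume is, however, an implicit and nonlocal function of the canonical variables, and it is unclear how its factors should be ordered \cite{Carlip}.

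York time has been used for explicit quantizations where the constraint is algebraic, as for the $2+1$ torus \cite{HN} and homogeneous cosmologies \cite{Roser}. In asymptotically anti-de Sitter space, conformal variables give a Hilbert space to all orders of perturbation theory \cite{Witten}. With finitely many degrees of freedom one can also apply a general quantization map to the classical volume function. That requires auxiliary choices, and no constraint equation survives in the quantum theory.

Wang \cite{Wang} proposed to order only the local constraint and to solve it after quantization. In his theory the scale factor and the lapse remain classical, and they are fixed by expectation value equations coupled to the \sch{} equation. Related schemes for homogeneous models are found in \cite{WKI,KMV}. The evolution is unitary but nonlinear, so the superposition principle is lost. The constraint holds only on average, and outside minisuperspace the construction is formal.

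The purpose of this paper is to reach Wang's goal without these drawbacks. The local constraint is again ordered once and solved after quantization, but it is solved \emph{as an operator equation}. This gives a linear theory whose evolution exists for all states and all York times of the expanding phase. To the author's knowledge, no nonperturbative operator solution of the Lichnerowicz equation for inhomogeneous geometries has been given before.

Two observations make this possible. First, in a suitable power of the conformal factor, the constraint can be ordered as a Riccati equation whose coefficients depend monotonically on the unknown operator. Second, the Laplacians of different geometries can be treated together on the bundle of their orthonormal frames. The tools are borrowed from other subjects. Riccati equations are solved by linear-quadratic control as in \cite{Lions}, and monotone iteration for such equations is familiar in stochastic control \cite{Wonham,HuTang}. In $2+1$ dimensions the basic step is the operator geometric mean \cite{PW}, and the gradient term is that of the Hermitian Yang--Mills equation \cite{Donaldson}. The choice of a least solution and the use of a Lyapunov operator follow the theory of quantum dynamical semigroups \cite{Davies,CF}. The frame bundle description of the Laplacian comes from stochastic differential geometry \cite{Elworthy}. A noncommutative Liouville equation of a different kind was studied in \cite{Rosenberg}.

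Section~\ref{scheme} develops the quantization scheme in an abstract Hilbert space. Section~\ref{gr} applies it to general relativity and states the main result, theorem~\ref{main}. Its proof is completed in section~\ref{limit}, which treats the classical limit. Section~\ref{examples} discusses the Bianchi models and $2+1$ gravity, and section~\ref{concl} records what remains open. Units with $c=16\pi G=1$ are used, and $\hbar$ is kept explicit.

\section{Linear quantization of a constraint with an\\ `implicit Hamiltonian'}
\label{scheme}

Let the spatial dimension be $n=3$ or $n=2$, and put
\begin{equation}
b=\frac{n-2}{4(n-1)},\qquad r=\frac{n}{n-1},\qquad \alpha=2-r .
\end{equation}
Thus $(b,r,\alpha)$ is $(\frac18,\frac32,\frac12)$ or $(0,2,0)$. As will be seen in section~\ref{gr}, the Hamiltonian constraint can be written as
\begin{equation}\label{cl}
\Delta z-(1-b)\frac{|\nabla z|^2}{z}+z+A=\kappa z^{r},
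\end{equation}
and the Hamiltonian is the integral of $z^{r/2}$. Here $A\ge0$ is the kinetic density and $\kappa>0$ is a multiple of the squared York time. The variable $z$ is useful because $\alpha$ and $r/2$ lie in $[0,1]$, where powers preserve operator inequalities.

To quantize \eqref{cl}, let $\fK$ be a separable Hilbert space and $A\ge0$ a self-adjoint operator on it. Let $X_1,\dots,X_n$ be skew-adjoint operators with a dense common domain $\fV$, which is given the graph norm. No commutation relations or boundedness are assumed. The proposed quantum constraint is
\begin{equation}\label{qc}
\sum_k\Big([X_k,[X_k,z]]-(1-b)[X_k,z]\,z^{-1}[X_k,z]\Big)+z+A=\kappa z^{r}.
\end{equation}
Write $\fV\subset\fK\subset\fV'$, $P=\sum_kX_k^*X_k:\fV\to\fV'$ and $y=z^{-1}$. Expanding the commutators turns \eqref{qc} into
\begin{equation}\label{ric}
z\,G_z\,z+b\,(Pz+zP)=B_z ,
\end{equation}
where
\begin{equation}\label{GB}
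G_z=(1-b)\sum_kX_k^*\,y\,X_k+\kappa y^{\alpha},\qquad
B_z=(1+b)\sum_kX_k^*\,z\,X_k+z+A .
\end{equation}
The essential point is that $B_z$ increases with $z$ while $G_z$ decreases.

Operators will be identified with their forms, $w(u,v)=\av{u,wv}$ and $w[v]=w(v,v)$. A closed positive form is regarded as a lower semicontinuous function with values in $[0,\infty]$, and its domain need not be dense. Its inverse is
\begin{equation}\label{inv}
w^{-1}[g]=\sup_v\big\{2\Re\av{g,v}-w[v]\big\}.
\end{equation}
If closed forms $z_j\ge c>0$ increase to $z$, then $z$ is closed and $z_j^{-1}$ decreases strongly to $z^{-1}$ \cite{Simon}. Zeroth powers are the identity, and $c,C$ denote positive constants.

Let $z\ge c$ be a closed form. Then $B_z$ is a closed form on $\fV$ with $B_z[v]\ge c\|v\|_\fV^2$. The form $G_z$ is bounded on $\fV$, so $G_z^{-1}[g]\ge c\|g\|_{\fV'}^2$. Applying \eqref{inv} to each term of $G_z$ gives
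\begin{equation}\label{Gbound}
G_z^{-1}\Big[\sum_kX_k^*g_k+g_0\Big]\le\frac1{1-b}\sum_kz[g_k]+\frac1\kappa\,z^\alpha[g_0].
\end{equation}
Let $\fP$ be the Hilbert space of paths $v\in L^2(0,\infty;\fV)$ with $v'\in L^2(0,\infty;\fV')$. Such paths are continuous in $\fK$, and $v\mapsto v(0)$ is bounded \cite{Lions}. Define
\begin{equation}\label{T}
T(z)[v_0]=\min_{v\in\fP,\ v(0)=v_0}J_z(v),\qquad
J_z(v)=\int_0^\infty\!\big\{B_z[v]+G_z^{-1}[v'+bPv]\big\}\,\d t .
\end{equation}
The parameter $t$ is auxiliary and is unrelated to physical time. Finally, for $a\ge0$ let $F(a)$ be the positive root of
\begin{equation}\label{F}
\kappa F^r=F+a,\qquad\hbox{so that}\quad F(0)=\kappa^{1-n}.
\end{equation}

\begin{lemma}\label{lemT}
The minimum in \eqref{T} is attained, and $T(z)$ is a closed form with a positive lower bound. It increases with $z$ and $A$, and decreases with $\kappa$. If $z_j\uparrow z$ and $A_j\uparrow A$, then $T_{A_j}(z_j)\uparrow T_A(z)$. If $A=a$ is a constant, then the constant $F(a)$ is a fixed point of $T$.
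\end{lemma}

\begin{proof}
The quadratic functional $J_z$ is lower semicontinuous and satisfies $J_z(v)\ge c\|v\|_\fP^2$. Its domain is therefore a Hilbert space, and $T(z)$ is the square of a quotient norm on it. This proves the first assertion. Monotonicity follows from \eqref{GB}, because $y^\alpha$ decreases as $z$ increases.

Along an increasing sequence the forms $G_j$ decrease pointwise to $G_z$. Hence $G_j^{-1}\uparrow G_z^{-1}$, $B_j\uparrow B_z$ and $J_j\uparrow J_z$. Suppose the minima tend to a finite limit $\ell$. A subsequence of the minimizers converges weakly to a path $v$ with $v(0)=v_0$. Lower semicontinuity gives $J_i(v)\le\ell$ for every $i$, and so $J_z(v)\le\ell$. This proves continuity.

For constant $z$ and $A$, the spectral theorem for $P$ reduces \eqref{T} to scalar problems. At the spectral value $\lambda$ the minimum is $s|v_0|^2$, where $s$ is the positive root of $G_zs^2+2b\lambda s=B_z$. On setting $s=z$ the terms in $\lambda$ cancel, leaving $\kappa z^r=z+a$.
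\end{proof}

\begin{theorem}\label{thz}
The map $T$ has a least fixed point $z=z(\kappa,A)$ among closed forms $z\ge\kappa^{1-n}$. It has the following properties.

\noindent{\rm(a)} For every $v$ in the domain $\fD$ of $B_z$,
\begin{equation}\label{weak}
\inf_{u\in\fD}\Big\{B_z[v]+G_z^{-1}[u+bPv]+2\Re z(u,v)\Big\}=0 .
\end{equation}
If $A$ is bounded, then $z$ is bounded, $z\fV\subset\fV$, and \eqref{ric} holds as an identity of forms on $\fV$.

\noindent{\rm(b)} The solution increases with $A$, decreases with $\kappa$, and satisfies
\begin{equation}\label{scale}
z(\kappa,A)=\kappa^{1-n}z(1,\kappa^{n-1}A).
\end{equation}
The bounded solutions $z_R=z(\kappa,\min(A,R))$ increase to $z$ as $R\to\infty$.

\noindent{\rm(c)} A unitary map which intertwines two sets of data $(X_k,A)$ intertwines their solutions.
\end{theorem}

Equation \eqref{weak} is the constraint \eqref{ric} for unbounded $z$. To see this, define the product of unbounded forms by
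\begin{equation}\label{prod}
(zG_zz)[v]=\sup_{u\in\fD}\big\{2\Re z(u,v)-G_z^{-1}[u]\big\}.
\end{equation}
Whenever $v$ and $Pv$ lie in $\fD$, a shift of $u$ turns \eqref{weak} into
\begin{equation}\label{strong}
(zG_zz)[v]+2b\Re z(Pv,v)=B_z[v].
\end{equation}

\begin{proof}[Proof of theorem~\ref{thz}]
By lemma~\ref{lemT}, $T(F(0))\ge F(0)$. The iterates $T^j(F(0))$ therefore increase to a fixed point, which lies below every other fixed point $\ge F(0)$. If $A\le a$, all the iterates are at most $F(a)$.

Monotonicity in $A$ and $\kappa$ passes to the iterates, as does (c). Equation \eqref{scale} follows from the identity $T_{\kappa,A}(sz)=s\,T_{\kappa s^{r-1},A/s}(z)$ with $s=\kappa^{1-n}$. By lemma~\ref{lemT}, $\sup_Rz_R$ is a fixed point. It is at most $z$, and hence equals $z$.

It remains to prove (a). Drop the subscripts on $B$ and $G$. By \eqref{Gbound},
\begin{equation}\label{sub}
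G^{-1}[v]+G^{-1}[Pv]\le C\,B[v].
\end{equation}
Since $z=T(z)$, every path satisfies
\begin{equation}\label{dp}
z[v(0)]\le\int_0^\epsilon\big\{B[v]+G^{-1}[v'+bPv]\big\}\,\d t+z[v(\epsilon)],
\end{equation}
with equality for minimizers. Take the path $v+tu$ with $u,v\in\fD$, divide by $\epsilon$, and let $\epsilon\to0$. The result is
\begin{equation}\label{I}
B[v]+G^{-1}[u+bPv]+2\Re z(u,v)\ge0 .
\end{equation}
Replacing $u$ by its complex multiples and using \eqref{sub} gives
\begin{equation}\label{cont}
|z(u,v)|^2\le C\,G^{-1}[u]\,B[v].
\end{equation}

For the reverse inequality, let $v(t)$ be the minimizer starting at $v\in\fD$. Let $\bar v_\epsilon$ be its mean over $[0,\epsilon]$, and put $u_\epsilon=(v(\epsilon)-v)/\epsilon$. For almost every $\epsilon$ one has $u_\epsilon\in\fD$ and
$$z[v]-z[v(\epsilon)]\le-2\epsilon\Re z(u_\epsilon,v).$$
Equality in \eqref{dp} and Jensen's inequality then give
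\begin{equation}\label{jen}
B[\bar v_\epsilon]+G^{-1}[u_\epsilon+bP\bar v_\epsilon]+2\Re z(u_\epsilon,v)\le0 .
\end{equation}
By \eqref{sub} and \eqref{cont}, the last term is bounded by a constant times the square root of the sum of the first two. Hence $B[\bar v_\epsilon]$ and $G^{-1}[u_\epsilon]$ remain bounded.

Along a sequence $\epsilon\to0$, therefore, $\bar v_\epsilon$ converges weakly to $v$ in the norm of $B$. Also $u_\epsilon$ converges weakly to some $u$ in the completion of $\fD$ in the norm of $G^{-1}$. By \eqref{cont}, $z(\cdot,v)$ is continuous on this completion. Lower semicontinuity shows that \eqref{jen} holds for the pair $(v,u)$. Approximating $u$ by elements of $\fD$ proves \eqref{weak}.

If $A$ is bounded, then $\fD=\fV$ and $G^{-1}$ is equivalent to the squared norm of $\fV'$. So \eqref{cont} says that $zv\in\fV$. The infimum in \eqref{weak} is then $B[v]-G[zv]-2b\Re\av{Pv,zv}$, and its vanishing is \eqref{ric}.
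\end{proof}

The Hamiltonian can now be constructed. Let $\fH$ be the Hilbert space of physical states, and let $\iota$ be a closed injective operator from $\fH$ to $\fK$ with $X_k\iota=0$. This condition says that a physical state does not depend on the point of space at which the constraint is imposed. Put
$$V[\Psi]=\|\iota\Psi\|^2,\qquad K[\Psi]=A[\iota\Psi],$$
and assume that both are finite on a dense subspace. For York time $\tau<0$ define
\begin{equation}\label{H}
H(\tau)[\Psi]=z(\kappa,A)^{r/2}[\iota\Psi],\qquad \kappa=\frac{n\,\tau^2}{4(n-1)},
\end{equation}
with the value $\infty$ outside the domain of $\iota$. Expectation values in normalized states are denoted by $\av{\cdot}$.

\begin{theorem}\label{thH}
Each $H(\tau)$ is a nonnegative self-adjoint operator, and its form domain $\fF$ does not depend on $\tau$. Moreover, the following hold.

\noindent{\rm(a)} $H\ge\kappa^{-n/2}V$. Whenever $\av V$ and $\av K$ are finite,
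\begin{equation}\label{upper}
\av H\le\av V\,F\big(\av K/\av V\big)^{r/2}.
\end{equation}

\noindent{\rm(b)} For $\tau<\tau'<0$,
\begin{equation}\label{mono}
H(\tau)\le H(\tau')\le(\tau/\tau')^n\,H(\tau).
\end{equation}

\noindent{\rm(c)} For any initial state in $\fF$ at any $\tau_0<0$, the equation
\begin{equation}\label{sch}
\im\hbar\,\partial_\tau\Psi=H(\tau)\Psi\qquad\hbox{in }\fF'
\end{equation}
has a unique solution on $(-\infty,0)$ that is locally bounded in $\fF$. The solutions define a unitary propagator on $\fH$. Along each of them $\av H$ is nondecreasing and $|\tau|^n\av H$ is nonincreasing.
\end{theorem}

\begin{proof}
The lower bound in (a) follows from $z\ge\kappa^{1-n}$. For the upper bound, evaluate \eqref{ric} for $z_R$ on $v=\iota\Psi$. Since $X_kv=0$, discarding a nonnegative term on the left gives
$$\kappa z_R^r[v]\le z_R[v]+\av K .$$
Define $s$ by $z_R^r[v]=\av Vs^r$. H\"older's inequality for the spectral measure gives $z_R[v]\le\av Vs$ and $z_R^{r/2}[v]\le\av Vs^{r/2}$. Thus $s\le F(\av K/\av V)$, and \eqref{upper} follows as $R\to\infty$.

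In particular $H$ is densely defined. It is closed because $\iota$ and $z^{r/2}$ are closed and $z\ge\kappa^{1-n}$. It is therefore the form of a self-adjoint operator.

By theorem~\ref{thz}(b), $z^{r/2}$ decreases with $\kappa$, whereas $\kappa^{n/2}z^{r/2}=z(1,\kappa^{n-1}A)^{r/2}$ increases with $\kappa$. This is (b). It shows that $\fF$ is fixed and that $H(\tau):\fF\to\fF'$ is locally Lipschitz in $\tau$.

Part (c) follows by a standard argument for forms with a fixed domain (compare \cite{Kisynski}). On a compact interval, replace $H$ by its values on a partition and solve the piecewise constant problem. The energy is conserved on each step and changes at the nodes according to \eqref{mono}. The approximate solutions are thus uniformly bounded in $\fF$. For two of them,
$$\hbar\,\big|\partial_\tau\av{\Psi_1,\Psi_2}\big|=\big|(H_1-H_2)(\Psi_1,\Psi_2)\big|,$$
which is of the order of the mesh. They therefore converge uniformly in $\fH$, and weakly in $\fF$, to a solution.

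Every solution of the stated class has $\partial_\tau\|\Psi\|^2=0$. This gives uniqueness and, since the equation can be solved in both directions, unitarity. Starting the approximation at $\tau$, lower semicontinuity gives $\av H_{\tau'}\le(\tau/\tau')^n\av H_\tau$. Starting it at $\tau'$ and going backwards gives $\av H_\tau\le\av H_{\tau'}$.
\end{proof}

\section{Canonical general relativity on the CMC foliation and its linear quantization}
\label{gr}

Let $M$ be a closed connected $n$-manifold. Consider vacuum data on $M$ with constant mean curvature ${\cal K}<0$, and put $\tau=2(n-1){\cal K}/n$. This time increases towards $0$ as the universe expands. A conformal class of negative Yamabe type contains exactly one metric $\gamma$ with scalar curvature ${\cal R}_\gamma=-1$. Write the physical metric and its volume element as
\begin{equation}
g=z^{1/(n-1)}\gamma,\qquad \mu=z^{r/2}\mu_\gamma .
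\end{equation}
For $n=3$, $z$ is the eighth power of the usual conformal factor.

The momentum constraint says that the trace-free momentum density $\varpi$ is transverse. The Hamiltonian constraint is
\begin{equation}\label{ham}
-\kappa\mu+\mu^{-1}|\varpi|_\gamma^2-{\cal R}_g\,\mu=0 ,
\end{equation}
with $\kappa$ as in \eqref{H}. In particular $\kappa=\frac38\tau^2$ for $n=3$, as in \cite{Wang}. The conformal transformation law reads
$$z^{r}\,{\cal R}_g=-z-\Delta_\gamma z+(1-b)\,|\nabla z|^2/z ,$$
so \eqref{ham} is \eqref{cl} with $A=|\varpi|_\gamma^2/\mu_\gamma^2$. This equation has a unique smooth positive solution \cite{Isenberg,Moncrief}. The reduced Hamiltonian for the time $\tau$ is the volume $\int_M\mu$ \cite{Moncrief,FM97}.

Let $\gamma_q$ be a smooth family of metrics with ${\cal R}_{\gamma_q}=-1$. The parameter $q$ ranges over a finite-dimensional manifold $Q$ without boundary, which need not be compact. No symmetry is imposed on the metrics. In coordinates $q^I$, York's decomposition \cite{York73} is
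\begin{equation}
\partial_I\gamma=h_I+\pounds_{\xi_I}\gamma+f_I\gamma ,
\end{equation}
with $h_I$ transverse and traceless. The $h_I$ are assumed linearly independent, which means that the family is immersed in conformal superspace. The vector fields $\xi_I$ are assumed to be chosen smoothly in $q$. They are unique, and automatically smooth, if there are no conformal Killing fields. This is the case whenever $M$ admits a hyperbolic metric.

The DeWitt metric on $Q$ is $\cG_{IJ}=\int_M\av{h_I,h_J}\,\mu_\gamma$. Denote its volume measure by $\nu$. To a covector $p$ assign the momentum $\varpi=p_I\cG^{IJ}h_J^\sharp\,\mu_\gamma$, where $\sharp$ raises both indices. Then $\int_M\varpi\cdot\dot\gamma=p_I\dot q^I$, and
\begin{equation}\label{k}
|\varpi|_\gamma^2/\mu_\gamma^2=k^{IJ}(q,x)\,p_Ip_J,\qquad \int_Mk^{IJ}\mu_\gamma=\cG^{IJ},
\end{equation}
where $k^{IJ}=\cG^{IK}\cG^{JL}\av{h_K,h_L}$. The reduced action thus restricts to $T^*Q$. Its Hamiltonian, the classical volume, will be denoted by $\mathit{Vol}(q,p,\tau)$.

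To obtain the data of section~\ref{scheme}, let $Y$ be the manifold of triples $(q,x,e)$ in which $e$ is a $\gamma_q$-orthonormal frame at $x\in M$. Give $Y$ the product of $\nu$, $\mu_\gamma$ and normalized Haar measure on the frames. Put
$$\fK=L^2(Y),\qquad \fH=L^2(Q,\nu),\qquad (\iota\Psi)(q,x,e)=\Psi(q).$$
Then $V$ is multiplication by the volume $V(q)$ of $\gamma_q$.

Let $X_k$ be the vector field that parallel transports the frame along the geodesic with initial velocity $e_k$, at fixed $q$. Its flow is complete and preserves the measure, so $X_k$ is skew-adjoint. Clearly $X_k\iota=0$. For a function $f(q,x)$,
$$[X_k,f]=X_kf,\qquad\sum_kX_k^2f=\Delta_\gamma f,\qquad\sum_k(X_kf)^2=|\nabla f|^2 .$$
Hence \eqref{qc} is an ordering of \eqref{cl}.

It remains to define the kinetic operator. Lift $\partial_I-\xi_I$ from $Q\times M$ to a vector field $D_I$ on $Y$. The lift drags the frame along, and corrects it by the unique symmetric endomorphism that keeps it orthonormal. The operator $A$ is defined by closing the form
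\begin{equation}\label{A}
A[v]=\hbar^2\int_Yk^{IJ}\;\overline{D_Iv}\;D_Jv,\qquad v\in C_c^\infty(Y).
\end{equation}
This form is closable because it belongs to a nonnegative symmetric differential operator. By \eqref{k},
$$K[\Psi]=\hbar^2\int_Q\cG^{IJ}\,\partial_I\bar\Psi\,\partial_J\Psi\,\d\nu\qquad\hbox{for }\Psi\in C_c^\infty(Q).$$
The integrated kinetic term is therefore the Laplace--Beltrami operator on the space of conformal geometries, as prescribed in \cite{Wang}.

\begin{theorem}\label{main}
For every such family $Q$, every $\hbar>0$ and every $\tau<0$, the following hold.

\noindent{\rm(a)} The form $z$ is finite on $C_c^\infty(Y)$ and defines a self-adjoint operator. It satisfies the Hamiltonian constraint \eqref{strong} for every $v\in C_c^\infty(Y)$.

\noindent{\rm(b)} The volume operator $H(\tau)$ on $L^2(Q,\nu)$ has all the properties in theorem~\ref{thH}. In particular, it generates a linear unitary evolution on $-\infty<\tau<0$.

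\noindent{\rm(c)} If there are no conformal Killing fields, $H(\tau)$ is unchanged when the metrics $\gamma_q$ are pulled back by diffeomorphisms depending smoothly on $q$.

\noindent{\rm(d)} The reduced volume $\kappa^{n/2}\av H$ is nonincreasing along the evolution and is at least $\inf_QV$. The bottom of the spectrum of $\kappa^{n/2}H(\tau)$ tends to $\inf_QV$ as $\tau\to0$.

\noindent{\rm(e)} Let $S\in C^\infty(Q)$ be real and let $\psi\in C_c^\infty(Q)$. Then
\begin{equation}\label{wkb}
\lim_{\hbar\to0}H(\tau)\big[e^{\im S/\hbar}\psi\big]=\int_Q\mathit{Vol}(q,\d S,\tau)\,|\psi|^2\,\d\nu .
\end{equation}
\end{theorem}

\begin{proof}[Proof of {\rm(b)--(d)}]
The hypotheses of theorem~\ref{thH} have just been checked, which gives (b).

A $q$-dependent diffeomorphism changes $\xi_I$ by its own generator in the direction $q^I$. The induced map of $Y$ therefore preserves $D_I$. It also preserves $X_k$, $k^{IJ}$ and the measure. Part (c) follows from theorem~\ref{thz}(c).

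The first sentence of (d) is contained in theorem~\ref{thH}. For fixed $a$, equation \eqref{F} gives $\kappa^{n-1}F(a)\to1$ as $\kappa\to0$. Hence \eqref{upper} gives $\kappa^{n/2}\av H\to\av V$ for every $\Psi\in C_c^\infty(Q)$, which proves the second sentence.
\end{proof}

Part (d) is the quantum form of the theorem of Fischer and Moncrief \cite{FM02}. Suppose that $n=3$ and that the Yamabe invariant $\sigma(M)$ is nonpositive. The Yamabe constant of $\gamma_q$ is $-V(q)^{2/3}\le\sigma(M)$. Every state thus obeys
\begin{equation}
\big(\tfrac38\tau^2\big)^{3/2}\av H\ge|\sigma(M)|^{3/2}.
\end{equation}
By (d), this bound is sharp as $\tau\to0$ whenever $Q$ contains a conformal class that realizes $\sigma(M)$. Neither this bound nor \eqref{mono} depends on $\hbar$ or on the number of modes.

\section{The classical limit}
\label{limit}

Parts (a) and (e) of theorem~\ref{main} will be obtained by comparing $z$ and $y=z^{-1}$ with ordinary functions. The first step is a companion to \eqref{I} for $y$.

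Let $v(t)$ be the minimizer from $v_0$, where $z[v_0]<\infty$, and let $p(t)\in\fV$ be an affine path. By \eqref{inv},
$$\frac{\d}{\d t}\,2\Re\av{v,p}\ge-G^{-1}[v'+bPv]-G[p]-B[v]-B^{-1}[p'-bPp].$$
Integrate over $[0,\epsilon]$, use equality in \eqref{dp}, and take the supremum over $v_0$. This gives
$$y[p(0)]\le\int_0^\epsilon\big\{G[p]+B^{-1}[p'-bPp]\big\}\,\d t+y[p(\epsilon)].$$
Letting $\epsilon\to0$ yields
\begin{equation}\label{II}
G[p]+B^{-1}[u-bPp]+2\Re y(u,p)\ge0,\qquad u,p\in\fV .
\end{equation}
The analogue of \eqref{Gbound} is
\begin{equation}\label{Bbound}
B^{-1}\Big[\sum_kX_k^*g_k+g_0+Ag\Big]\le\frac1{1+b}\sum_ky[g_k]+y[g_0]+A[g].
\end{equation}

Multiplication by $e^{\im S/\hbar}$ commutes with the $X_k$. By theorem~\ref{thz}(c), the phase in \eqref{wkb} can be removed by replacing $A$ with its conjugate $A_\hbar$. In $A_\hbar$ the operator $-\im\hbar D_I$ becomes $-\im\hbar D_I+\partial_IS$. From now on $z$, $z_R$ and $y$ refer to $A_\hbar$, and $\hbar$ ranges over a bounded interval. On test functions,
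\begin{equation}\label{Ah}
A_\hbar=A_0+\hbar\times(\hbox{a second order operator}),\qquad A_0=k^{IJ}\partial_IS\,\partial_JS ,
\end{equation}
where the coefficients of the second order operator are locally bounded, uniformly in $\hbar$.

Let $\zeta(q,x)$ be the classical solution of \eqref{cl} with source $A_0$, and put $\eta=1/\zeta$. The maximum principle gives $\zeta\ge\kappa^{1-n}$, and the implicit function theorem shows that $\zeta$ is smooth in $q$. In terms of $\eta$ the classical constraint reads
\begin{equation}\label{eta}
\Delta\eta-(1+b)\frac{|\nabla\eta|^2}{\eta}-\eta-A_0\eta^2+\kappa\eta^\alpha=0 .
\end{equation}

Next, \eqref{I} and \eqref{II} are turned into linear inequalities. For a smooth positive function $f(q,x)$ and $0\le\theta\le2$, put $\beta_k=X_k\ln f$ and
\begin{equation}\label{L1}
L_{\theta,f}\,w=\sum_k\Big([X_k,[X_k,w]]-\theta\{\beta_k,[X_k,w]\}+\theta\beta_kw\beta_k\Big).
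\end{equation}
Here braces denote the anticommutator. As a form this is
\begin{equation}\label{L2}
\begin{split}
(L_{\theta,f}\,w)[v]={}&\sum_k\Big((2-\theta)\,w[X_kv]+\theta\,w[(X_k+\beta_k)v]\Big)\\
&+2\Re w\Big(\theta\sum_kX_k(\beta_kv)-Pv,\;v\Big).
\end{split}
\end{equation}
In particular $L_{\theta,f}f=\Delta f-\theta|\nabla f|^2/f$.

For bounded $w\ge0$ one also has
\begin{equation}\label{tan}
w^\alpha\le(1-\alpha)f^\alpha+\Gamma_f(w),\qquad\Gamma_f(f)=\alpha f^\alpha .
\end{equation}
Here $\Gamma_f=0$ if $\alpha=0$, and $\Gamma_f(w)[v]=\int_0^\infty w[e^{-t\sqrt f}v]\,\d t$ if $\alpha=\frac12$. To check the second case, put $g(t)=e^{-t\sqrt f}v$ and note that
$$w^{1/2}[v]=2\Re\int_0^\infty\av{f^{1/2}g,w^{1/2}g}\,\d t\le\int_0^\infty\big(f[g]+w[g]\big)\,\d t .$$

Apply \eqref{I} to $z_R$, with $v\in C_c^\infty(Y)$ and
$$u+bPv=-(1-b)\sum_kX_k^*(X_k+X_k\ln f)v-\kappa f^{r-1}v .$$
Using \eqref{Gbound}, \eqref{L2}, \eqref{tan} and $\min(A_\hbar,R)\le A_\hbar$, one obtains
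\begin{equation}\label{plus}
\cL_f\,z_R+A_\hbar+\kappa(1-\alpha)f^r\ge0 ,
\end{equation}
where
$$\cL_f\,w=L_{1-b,f}\,w+w-\kappa\{f^{r-1},w\}+\kappa f^{r-1}\Gamma_f(w)f^{r-1}.$$
Similarly, apply \eqref{II} with $p\in C_c^\infty(Y)$ and
$$u-bPp=-(1+b)\sum_kX_k^*(X_k+X_k\ln\eta)p-p-A_\hbar\eta p .$$
Using \eqref{Bbound}, \eqref{L2} and \eqref{tan}, one obtains
\begin{equation}\label{minus}
\big(\cL'y+A_0\eta^2+\kappa(1-\alpha)\eta^\alpha\big)[p]\ge
2\Re y\big((A_\hbar-A_0)\eta p,\,p\big)-(A_\hbar-A_0)[\eta p],
\end{equation}
where
$$\cL'w=L_{1+b,\eta}\,w-w-\{A_0\eta,w\}+\kappa\Gamma_\eta(w).$$
The classical equations \eqref{cl} and \eqref{eta} say precisely that
\begin{equation}\label{clid}
\cL_\zeta\,\zeta=-A_0-\kappa(1-\alpha)\zeta^r,\qquad
\cL'\eta=-A_0\eta^2-\kappa(1-\alpha)\eta^\alpha .
\end{equation}

These inequalities can be localized in $Q$. Fix a real $\chi\in C_c^\infty(Q)$. It commutes with the $X_k$, so each of the maps $\cL=\cL_f,\cL'$ satisfies $\cL(\chi w\chi)=\chi(\cL w)\chi$. Choose a compact smooth domain in $Q$ whose interior contains the support of $\chi$, and form its double. Fold the double smoothly onto the domain, by a map that is the identity near the support of $\chi$ in the first copy. Pull back $Y$, the $X_k$ and all the functions by this map, and extend $\nu$ to a smooth positive density. The result is a closed manifold $\tilde Y$ on which \eqref{clid} still holds, and $\chi w\chi$ may be regarded as an operator on $L^2(\tilde Y)$.

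Let $E=(1+\tilde\Delta)^2$, where $\tilde\Delta\ge0$ is a self-adjoint elliptic operator of second order on $\tilde Y$. Then $E[v]$ is equivalent to the squared Sobolev norm of $W^{2,2}$. Commutators with vector fields do not raise the order of a differential operator, so \eqref{L1} applied to $E$ has order at most four. The terms containing $\Gamma$ are bounded by multiples of $E$, because $e^{-t\sqrt f}$ and its derivatives decay exponentially in $t$. Hence each of the maps $\cL$ satisfies $\cL E\le\omega E$ for some real $\omega$.

\begin{lemma}\label{max}
Let $\cL$ be one of these maps, with $\cL E\le\omega E$. Let $\rho$ be a smooth positive function on $\tilde Y$ with $\cL\rho\le-c\rho$. Suppose that $w$ is bounded and self-adjoint, and that
$$\cL w\ge-\delta E,\qquad w\le m\rho+e_0E,$$
where $\delta,m,e_0\ge0$. Then, for all $t\ge0$,
$$w\le m\,e^{-ct}\rho+e(t)E,\qquad\hbox{where } e'=\omega e+\delta,\quad e(0)=e_0 .$$
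\end{lemma}

\begin{proof}
Increase $\delta$ and $e_0$ by $\epsilon>0$ in the definition of $e(t)$, and put $U(t)=me^{-ct}\rho+e(t)E-w$. This operator has compact resolvent. Its lowest eigenvalue is continuous in $t$ and positive at $t=0$. The hypotheses give
$$U'-\cL U\ge\epsilon E .$$
Suppose that the lowest eigenvalue first vanishes at $t_0$, with eigenvector $v$. Then $U'(t_0)[v]\le0$. By elliptic regularity $v\in W^{4,2}$, and the last displayed inequality extends to such $v$ by density.

Now $U(t_0)\ge0$ and $U(t_0)v=0$. By \eqref{L2}, each term of $(\cL U(t_0))[v]$ either has the form $2\Re U(t_0)(\,\cdot\,,v)$, and so vanishes, or is nonnegative. Thus $(U'-\cL U)[v]\le0$ at $t_0$, which is a contradiction. Hence $U(t)>0$ for all $t$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}{\rm(a)} and {\rm(e)}]
The constants below may depend on $\chi$, $S$ and $\tau$, but not on $\hbar$ or $R$. By \eqref{Ah}, $\chi(A_\hbar-A_0)\chi\le C\hbar E$.

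First take $f$ in \eqref{plus} to be a constant $\lambda$. Then
$$\cL_\lambda w=\sum_k[X_k,[X_k,w]]-\Lambda w,\qquad\Lambda=\kappa r\lambda^{r-1}-1 .$$
Choose $\lambda$ so large that $\Lambda>0$ and $\cL_\lambda E\le-E$. Choose $m_0$ with $\Lambda m_0\ge A_0+\kappa\lambda^r$ on $\tilde Y$. Then $w=\chi(z_R-m_0)\chi$ satisfies $\cL_\lambda w\ge-C\hbar E$. Apply lemma~\ref{max} with $\rho=1$, $\omega=-1$ and $e_0=0$, and let $t\to\infty$. The result is
\begin{equation}\label{apriori}
\chi z_R\chi\le m_0\chi^2+C\hbar E .
\end{equation}
Take $S=0$ and let $R\to\infty$. This shows that $z$ is finite on $C_c^\infty(Y)$. That space is preserved by the $X_k$, so it lies in $\fD$ and is preserved by $P$. Part (a) now follows from theorem~\ref{thz}(a).

Next take $f=\zeta$ and $w=\chi(z_R-\zeta)\chi$. By \eqref{plus} and \eqref{clid},
$$\cL_\zeta w\ge-C\hbar E,\qquad\cL_\zeta\zeta\le-c\zeta ,$$
while \eqref{apriori} gives $w\le C\zeta+C\hbar E$. Lemma~\ref{max} yields
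$$\chi(z_R-\zeta)\chi\le Ce^{-ct}\zeta+C(t)\,\hbar E .$$
Let $R\to\infty$, then $\hbar\to0$, and then $t\to\infty$. Since $\chi$ is arbitrary,
\begin{equation}\label{ls1}
\limsup_{\hbar\to0}z[v]\le\zeta[v],\qquad v\in C_c^\infty(Y).
\end{equation}

Finally take $w=\chi(y-\eta)\chi$. Since $0\le y\le\kappa^{n-1}$, one has $w\le C\eta$. For the same reason, the right side of \eqref{minus} with $p=\chi v$ is at least $-C\hbar E[v]$. Lemma~\ref{max}, applied with $\cL'$ and $\rho=\eta$, gives in the same way
\begin{equation}\label{ls2}
\limsup_{\hbar\to0}y[p]\le\eta[p],\qquad p\in C_c^\infty(Y).
\end{equation}

Now
$$\|z^{1/2}v-y^{1/2}\zeta v\|^2=z[v]-2\zeta[v]+y[\zeta v].$$
By \eqref{ls1} and \eqref{ls2} this tends to zero, and $z[v]\to\zeta[v]$. With $v=\iota\psi$, this is \eqref{wkb} for $n=2$.

Applying the uniformly bounded operator $y^{1/2}$ shows also that $y\zeta v\to v$. Hence $y\to\eta$ strongly, and the spectral measure of $z$ in the vector $v$ converges weakly to that of $\zeta$. The first moments of these measures are bounded, so their moments of order $\frac34$ converge. With $v=\iota\psi$, this is \eqref{wkb} for $n=3$.
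\end{proof}

\section{Linear quantum minisuperspaces and\\ $2+1$ gravity}
\label{examples}

In homogeneous models the solution can be written down. Consider a closed class A Bianchi geometry with the usual anisotropy parameters $\beta_\pm$. Let ${\cal R}(\beta_\pm)$ be the scalar curvature of the metric of unit volume, and let $Q$ be the region where ${\cal R}<0$. For types II, VI$_0$ and VIII this is the whole plane. After rescaling to ${\cal R}_\gamma=-1$ one has
$$V=|{\cal R}|^{3/2},\qquad \xi_I=0,\qquad\cG_{IJ}=24V\delta_{IJ},\qquad k^{IJ}=\cG^{IJ}/V .$$

The projection onto functions of $\beta_\pm$ alone commutes with $X_k$ and $A$. By theorem~\ref{thz}(c), applied to the corresponding reflection, it commutes with $z_R$. On its range $X_k=0$, and \eqref{ric} becomes $\kappa z_R^{3/2}=z_R+\min(A,R)$. Therefore
\begin{equation}
H[\Psi]=\big\langle\Psi,F(A)^{3/4}\Psi\big\rangle_{L^2(24V^2\d\beta_+\d\beta_-)},\qquad
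A=-\frac{\hbar^2(\partial_+^2+\partial_-^2)}{24V^2},
\end{equation}
where $A$ is the Friedrichs extension. Equation \eqref{sch} with this Hamiltonian replaces the nonlinear integro-differential system of \cite{Wang}.

Wang's algebraic equation for the scale factor reappears as an estimate, and it does so for inhomogeneous families as well. For $n=3$, inequality \eqref{upper} says that $\av H\le\bar\mu$, where $\bar\mu$ is the positive root of
\begin{equation}
-\frac38\,\bar\mu\,\tau^2+\frac{\av V\av K}{\bar\mu}+\av V^{2/3}\,\bar\mu^{1/3}=0 .
\end{equation}
This is his expectation value constraint, with $\av V\av K$ in place of $\av{\hat\varpi^2}/24$ and $-\av V^{2/3}$ in place of $\av{{\cal R}}$. In a Bianchi model these replacements are classical identities, so the two equations differ only in how the averages are taken.

In $2+1$ dimensions no truncation is needed. Let $M$ be a closed orientable surface of genus $\mathsf g\ge2$, and let $Q$ be its Teichm\"uller space. Then $T^*Q$ is the entire reduced phase space \cite{Moncrief}, $\cG$ is a multiple of the Weil--Petersson metric, and $V=8\pi(\mathsf g-1)$ is constant. The quantum constraint is
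\begin{equation}
\sum_{k=1}^2\Big([X_k,[X_k,z]]-[X_k,z]\,z^{-1}[X_k,z]\Big)+z+A=\tfrac12\tau^2z^2 .
\end{equation}
Theorem~\ref{main} gives a self-adjoint area operator and a unitary evolution for all $\tau<0$, with
\begin{equation}
\frac{2V}{\tau^2}\le\av H\le\frac{V+\sqrt{V^2+2\tau^2V\av K}}{\tau^2}.
\end{equation}
The lower bound is the area of the corresponding slice of the flat Lorentz cone over $M$. Each mapping class lifts to a diffeomorphism of $Y$ that preserves $X_k$, $A$ and the measure. By theorem~\ref{thz}(c), the area operator and the evolution therefore commute with the mapping class group.

\section{Concluding remarks}
\label{concl}

The implicit nature of the CMC Hamiltonian does not force quantum gravity to be nonlinear. Once the local constraint is ordered as in \eqref{qc}, its least solution fixes the ordering of the nonlocal volume. The resulting theory keeps the variables, the time and the unitarity of Wang's proposal. It restores superposition, replaces the averaged constraint by an operator identity, and has a global evolution on inhomogeneous geometries.

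Several limitations should be stated. The ordering \eqref{qc} is a choice, and the operator $z$ acts on the auxiliary space $L^2(Y)$, from which the physical Hamiltonian is obtained by \eqref{H}. The solution is singled out as the least fixed point of \eqref{T}, and other solutions have not been excluded. Only negative Yamabe type has been treated, because the lower bound $z\ge\kappa^{1-n}$ is used throughout. The classical limit has been proved for the Hamiltonian in WKB states, and the convergence of the quantum evolution to the classical flow remains open.

Finally, in $3+1$ dimensions $Q$ is a truncation, although its dimension is arbitrary. Theorems~\ref{thz} and~\ref{thH} make no use of this dimension. They would apply to the untruncated theory, given a measure on conformal superspace for which the kinetic form \eqref{A} is closable and finite on a dense set of physical states. No such measure is constructed here, and this is where the ultraviolet problem of quantum gravity enters the present scheme.

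\begin{thebibliography}{99}\small

\bibitem{York72} J. W. York, Phys. Rev. Lett. {\bf 28} (1972) 1082.

\bibitem{York73} J. W. York, J. Math. Phys. {\bf 14} (1973) 456.

\bibitem{OY} N. O'Murchadha and J. W. York, J. Math. Phys. {\bf 14} (1973) 1551.

\bibitem{Isenberg} J. Isenberg, Class. Quantum Grav. {\bf 12} (1995) 2249.

\bibitem{Moncrief} V. Moncrief, J. Math. Phys. {\bf 30} (1989) 2907.

\bibitem{FM97} A. E. Fischer and V. Moncrief, Nucl. Phys. B (Proc. Suppl.) {\bf 57} (1997) 142.

\bibitem{FM02} A. E. Fischer and V. Moncrief, Class. Quantum Grav. {\bf 19} (2002) 5557.

\bibitem{Carlip} S. Carlip, Rep. Prog. Phys. {\bf 64} (2001) 885.

\bibitem{HN} A. Hosoya and K. Nakao, Prog. Theor. Phys. {\bf 84} (1990) 739.

\bibitem{Roser} P. Roser, Quantum mechanics on York slices, arXiv:1507.01556.

\bibitem{Witten} E. Witten, A note on the canonical formalism for gravity, arXiv:2212.08270.

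\bibitem{Wang} C. H.-T. Wang, Nonlinear quantum gravity on the constant mean curvature foliation, arXiv:gr-qc/0406079.

\bibitem{WKI} C. H.-T. Wang, S. Kessari and E. R. Irvine, An action principle for the quantization of parametric theories and nonlinear quantum cosmology, arXiv:gr-qc/0310129.

\bibitem{KMV} A. Kheyfets, W. A. Miller and R. Vaulin, Quantum geometrodynamics of the Bianchi IX cosmological model, arXiv:gr-qc/0512040.

\bibitem{Lions} J.-L. Lions, {\it Optimal Control of Systems Governed by Partial Differential Equations} (Springer, 1971).

\bibitem{Wonham} W. M. Wonham, SIAM J. Control {\bf 6} (1968) 681.

\bibitem{HuTang} Y. Hu and S. Tang, Stochastic LQ and associated Riccati equation of PDEs driven by state- and control-dependent white noise, arXiv:1809.05308.

\bibitem{PW} W. Pusz and S. L. Woronowicz, Rep. Math. Phys. {\bf 8} (1975) 159.

\bibitem{Donaldson} S. K. Donaldson, Proc. London Math. Soc. {\bf 50} (1985) 1.

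\bibitem{Davies} E. B. Davies, Rep. Math. Phys. {\bf 11} (1977) 169.

\bibitem{CF} A. M. Chebotarev and F. Fagnola, J. Funct. Anal. {\bf 153} (1998) 382.

\bibitem{Elworthy} K. D. Elworthy, {\it Stochastic Differential Equations on Manifolds} (Cambridge University Press, 1982).

\bibitem{Rosenberg} J. Rosenberg, Anal. PDE {\bf 1} (2008) 95.

\bibitem{Simon} B. Simon, J. Funct. Anal. {\bf 28} (1978) 377.

\bibitem{Kisynski} J. Kisy\'nski, Studia Math. {\bf 23} (1964) 285.

\end{thebibliography}

\end{document}
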